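\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathrm U}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal bounds for Donaldson divisors in symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how Donaldson's construction on a symplectic orbifold depends on the isotropy. In dimension $2n$, if the eigenvalues of the isotropy elements have order at most $m$, we achieve transversality with constant $\exp(-nm/2e-O(\log 2m))$, and we show that the coefficient $n/2e$ is optimal. We also bound polynomially the degree from which symplectic divisors exist. For quotients of a manifold by the finite subgroups of a compact Lie group, we prove that the least degree is comparable to the exponent of the subgroup.
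\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Do96} constructed symplectic divisors in closed integral symplectic manifolds as zero sets of asymptotically holomorphic sections which are uniformly transverse to zero. The method was extended to vector bundles and families in \cite{Au97} and to pencils in \cite{Do99}, and its local step was simplified in \cite{Au02}.

The orbifold version is due to Gironella, Mu\~noz and Zhou \cite[Theorem 1.1]{GMZ}. It provides $\eta$-transverse sections of $L^{\otimes k}$ for some $\eta>0$ and all large $k$, and hence invariant divisors for finite group actions \cite[Corollary 5.15]{GMZ}. There $\eta$ comes from a recursion along the singular strata, and neither $\eta$ nor the threshold for $k$ is estimated. In K\"ahler geometry, the influence of isotropy on the size of sections has been studied through Bergman kernels, see \cite{RT}. In particular, \cite[Section 6]{Zh} bounds from above the minimum of the Bergman kernel near a cyclic quotient singularity.

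The purpose of this paper is to estimate both quantities. Let $(X,\omega)$ be a closed effective symplectic orbifold of dimension $2n$, with a compatible almost complex structure $J$. As in \cite{GMZ}, let $L\to X$ be a Hermitian line bundle, with isotropy acting trivially on the fibres, and with a connection $\nabla$ of curvature $-i\omega$. We denote by
\[ m=m(X) \]
the largest order of a root of unity which is an eigenvalue of an element of an isotropy group. Thus $m=1$ for manifolds, and $m$ is at most the largest order of an isotropy group.

\begin{theorem}\label{thm:main}
There is $C=C(n)$ such that, for every $X$, the bundles $L^{\otimes k}$, $k\gg0$, have an asymptotically holomorphic sequence of sections $s_k$ with $|s_k|\le1$ which is $\eta$-transverse to $0$ for
\[ \eta=(2m)^{-C}\exp\Big(-\frac{nm}{2e}\Big). \]
\end{theorem}

So $\eta$ depends only on $n$ and $m$. The bound is optimal up to the value of $C$, and an exponential loss occurs on every orbifold.

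\begin{theorem}\label{thm:sharp}
There is $C=C(n)$ with the following property. If an asymptotically holomorphic sequence with $|s_k|\le1$ is $\eta$-transverse to $0$, then $\eta\le Ce^{-m/C}$. If moreover some point of $X$ is modelled on $(\C/\Z_m)^n$, then
\[ \eta\le C\sqrt m\,\exp\Big(-\frac{nm}{2e}\Big). \]
\end{theorem}

The proof of Theorem \ref{thm:main} does not go stratum by stratum. We first construct invariant sections of the required size at every point, using Jordan's theorem to reduce to groups which are scalar up to bounded index. We then choose all their coefficients at once with the Lov\'asz local lemma, which costs only a polynomial factor.

One might expect an exponentially small $\eta$ to force an exponentially large degree. It does not. In the next statement, an \emph{admissible radius} is a size of Darboux charts on which $J$ is under control (Definition \ref{def:radius}).

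\begin{theorem}\label{thm:degree}
There is $C=C(n)$ such that, if $r$ is an admissible radius and $k\ge(2m)^Cr^{-2}$, then $L^{\otimes k}$ has a section vanishing transversely along a symplectic suborbifold.
\end{theorem}

For quotients of a fixed manifold we find the exact order of the degree. We write $\exp(G)$ for the exponent of a finite group $G$.

\begin{theorem}\label{thm:quotient}
Let $(M,\omega)$ be a closed connected symplectic manifold with prequantum bundle $(L,\nabla)$. Let a compact Lie group $K$ act on $(L,\nabla)$ by unitary automorphisms, effectively on $M$. There is an integer $\ell\ge1$ such that the following holds for every finite subgroup $G<K$.
\begin{enumerate}
\item For every positive multiple $p$ of $\exp(G)$, the bundle $L^{\otimes\ell p}$ has a $G$-invariant section vanishing transversely along a symplectic submanifold.
\item If $L^{\otimes k}$ descends to a line bundle on $M/G$, then $\exp(G)$ divides $\ell k$.
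\end{enumerate}
\end{theorem}

Hence the least $k$ for which $L^{\otimes k}$ descends to $M/G$ and cuts out a symplectic divisor lies between $\exp(G)/\ell$ and $\ell\exp(G)$. Also, whenever a positive power of $L$ descends to a bundle $L_X$ on $X=M/G$, the power $L_X^{\otimes\ell^2}$ cuts out a symplectic divisor, independently of $G$.

These divisors are glued from Fermat sums of eigensections of a torus. The gluing is a symplectic form of Viro's patchworking \cite{Vi}; see \cite{Ab} for symplectic hypersurfaces of this kind in $(\C^*)^n$. Donaldson divisors adapted to a polyhedral decomposition of a moment image appear, for broken manifolds, in \cite[Section 5.3]{VW}.

\begin{remark}
We do not know whether the bound in Theorem \ref{thm:degree} can be made linear in $m$. Theorem \ref{thm:quotient} covers only the degrees divisible by $\ell\exp(G)$, and its sections are not claimed to be asymptotically holomorphic.
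\end{remark}

\subsection*{Outline}
Section \ref{s:geo} fixes the local models and collects elementary lemmas. Section \ref{s:trans} proves the transversality criterion used throughout. Section \ref{s:flat} constructs invariant sections on $\C^n$. Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:degree} are proved in Section \ref{s:ah}, and Theorem \ref{thm:quotient} in Section \ref{s:quot}.

\section{Geometric structures and local models}\label{s:geo}

Until Section \ref{s:quot}, the letters $c,C$ denote positive constants which depend only on the dimension and may change from line to line. Norms on $L^{\otimes k}$ and the distance $d_k$ refer to $g_k=k\,\omega(\cdot,J\cdot)$. We include $0$ in $\N$.

\begin{definition}
A sequence of sections $s_k$ of $L^{\otimes k}$ is \emph{asymptotically holomorphic} if $|s_k|+|\nabla s_k|=O(1)$ and $|\db s_k|+|\nabla\db s_k|=O(k^{-1/2})$. It is \emph{$\eta$-transverse to $0$} if $|\nabla s_k|>\eta$ wherever $|s_k|<\eta$.
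\end{definition}

A section with $|\db s|<|\partial s|$ at all its zeros vanishes transversely along a symplectic suborbifold (see the proof of \cite[Proposition 5.3]{GMZ}).

The \emph{flat model} is $\C^n$ with $\omega_0=i\sum dz_j\wedge d\bar z_j$ and the trivial bundle with connection $d+\frac12\sum(z_jd\bar z_j-\bar z_jdz_j)$. Its holomorphic sections are $s=fe^{-|z|^2/2}$ with $f$ holomorphic. Translations lift to automorphisms of this bundle, so Cauchy's estimates at the origin give
\begin{equation}\label{eq:cauchy}
|\nabla^js(z)|\le C\rho^{-j}\sup_{B(z,\rho)}|s|\qquad(\rho\le1,\ j\le2).
\end{equation}

\begin{definition}\label{def:radius}
A radius $r>0$ is \emph{admissible} if each point of $X$ has a lift $p$ in a Darboux chart $U/H$ such that $B(p,r)\subset U$, and $|J|\le2$, $|DJ|\le r^{-1}$, $|D^2J|\le r^{-2}$ on $U$. Here $U\subset(\C^n,\omega_0)$ is a ball centred at $0$ and $H<\UU(n)$.
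\end{definition}

Small radii are admissible, by compactness and the orbifold Darboux theorem \cite[Proposition 3.1]{GMZ}. Put $\kappa=r\sqrt k$ and dilate these charts by $\sqrt k$. Given a point $y$ of a dilated chart, choose affine Darboux coordinates $z$ centred at $y$ in which $J(y)$ is the standard structure $J_0$, and trivialize $L^{\otimes k}$ by radial parallel transport. We call these \emph{adapted coordinates}. In them, $k\omega$ and $\nabla$ are those of the flat model, and the stabilizer $H_y$ acts unitarily on $z$ and preserves the trivialization. The metric $g_k$ is uniformly comparable to the Euclidean one, and
\begin{equation}\label{eq:J}
|J-J_0|\le C\kappa^{-1}|z|,\qquad|D^jJ|\le C\kappa^{-j}\quad(j=1,2).
\end{equation}

For $a\in\N$ and $t\ge0$ let $b_a(t)=(e/a)^{a/2}t^ae^{-t^2/2}$, with $b_0(t)=e^{-t^2/2}$. Its maximum is $b_a(\sqrt a)=1$.

\begin{lemma}\label{lem:b}
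Let $f$ be entire with $|f|\le e^{|z|^2/2}$.
\begin{enumerate}
\item $b_a(t)\le\exp(-(t-\sqrt a)^2/2)$.
\item For every integer $m'\ge1$ and $t\ge0$ there is $a\in m'\N$ with $|a-t^2|\le m'$ and $b_a(t)\ge e^{-m'/2e}$.
\item If $f$ is a polynomial of degree at most $d$, then $|f|e^{-|z|^2/2}\le b_d(|z|)$ for $|z|\ge\sqrt d$.
\item If $\C^n=\bigoplus V_\chi$ is an orthogonal splitting, the component $f_a$ of $f$ of multidegree $(a_\chi)$ satisfies $|f_a|e^{-|z|^2/2}\le\prod b_{a_\chi}(|z_\chi|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_a(t)^2=e^{-I(a,t^2)}$, where $I(a,x)=a\log(a/x)-a+x$. The inequality $\log u\ge1-1/u$ for $u=\sqrt a/t$ gives (1).

As $I$ is homogeneous, it suffices to prove (2) for $m'=1$. Now $I(0,x)\le1/e$ on $[0,1/e]$ and $I(1,x)\le1/e$ on $[1/e,1]$. For $j\ge1$ and $x\in[j,j+1]$, we have $I(j,x)\le1-j\log(1+1/j)\le1-\log2<1/e$.

For (3), apply the maximum principle to $f(\zeta u)/\zeta^d$ on $|\zeta|\ge\sqrt d$, for each unit vector $u$. For (4), $f_a$ is a Fourier coefficient of $f$, so $|f_a|\le e^{|z|^2/2}$. Evaluate where $|z_\chi|^2=a_\chi$ and use homogeneity.
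\end{proof}

\begin{lemma}\label{lem:scale}
Let $\Gamma<\UU(n)$ be finite, $p\in\C^n$, and $0<\delta_0<\dots<\delta_{n+1}$. There are $j\le n$ and $y$ with $|y-p|\le|\Gamma|\delta_j$ such that every $\gamma\in\Gamma$ either fixes $y$ or satisfies $|\gamma p-p|>\delta_{j+1}$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be generated by the elements moving $p$ by at most $\delta_j$. The $n+2$ fixed subspaces of these groups decrease, so those of some $\Gamma_j$ and $\Gamma_{j+1}$ agree. Each element of $\Gamma_j$ is a word of length less than $|\Gamma|$ in the generators. Hence we can take for $y$ the barycentre of $\Gamma_jp$.
\end{proof}

\begin{lemma}\label{lem:comb}
Given sections $f_1,\dots,f_j$ and points $p_1,\dots,p_j$, there are $|w_i|\le1/j$ such that $f=\sum w_if_i$ satisfies $|f(p_i)|\ge|f_i(p_i)|/2j^2$ for all $i$.
\end{lemma}

\begin{proof}
Choose the $w_i$ independently and uniformly. Conditionally on the other coefficients, the $i$-th inequality fails with probability at most $1/4j^2$.
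\end{proof}

\section{Estimated transversality}\label{s:trans}

Let $\Delta\subset\Delta^+\subset\C^\nu$ be the closed polydiscs of radii $1$ and $2$, and let $0<\theta<1/4$ and $\Theta\ge1$. The next lemma is a variant of \cite[Theorem 20]{Do96}, and follows the same ideas of Yomdin \cite{Yo}. We avoid dividing by the perturbing function $g$, because invariant sections may vanish very close to the points where they are needed.

\begin{lemma}\label{lem:sard}
Let $f,g\colon\Delta^+\to\C$ be smooth and bounded by $\Theta$, with $|\db f|_{C^1},|\db g|_{C^1}\le\theta$. Consider the set of $w$ in the unit disc such that, at some point of $\Delta$,
\[ |g|\ge1\quad\text{and}\quad|f+wg|+|d(f+wg)|\le\theta. \]
Its area is at most $C\theta\log^C(\Theta/\theta)$.
\end{lemma}

\begin{proof}
Solve the $\db$-equation on a smaller polydisc and truncate the Taylor series, as in \cite[Lemmas 27 and 28]{Do96}. This gives holomorphic polynomials $\tilde f,\tilde g$ of degree at most $d$, with $2\le d\le C\log(\Theta/\theta)$, within $C\theta$ of $f,g$ in $C^1(\Delta)$. We may assume that $C\theta\le1/2$. Fix $\operatorname{Im}w$ and write $t=\operatorname{Re}w$ and $P_t=\tilde f+w\tilde g$. It suffices to bound the length of the set $I$ of those $t\in[-1,1]$ for which
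\[ \{z\in\Delta:|\tilde g(z)|\ge\tfrac12,\ |P_t(z)|\le C\theta,\ |dP_t(z)|\le C\theta\} \]
is non-empty. Let $z(t)$ be the lexicographically least point of this compact set. The map $z(t)$ is semialgebraic, hence $C^1$ off a finite set.

We use effective quantifier elimination \cite[Chapter 14]{BPR}: a subset of $\mathbb R$ defined by a first-order formula of bounded length, in real polynomials of degree $O(d)$, is a union of at most $d^C$ points and intervals. So, up to a finite set, $I$ is a union of at most $d^C$ intervals on each of which $z(t)$ is $C^1$, its real coordinates are monotone, and $\tilde g(z(t))$ stays in one quadrant. On any segment $[t_0,t_1]$ of such an interval the path $z$ has length at most $C$, and
\[ \frac{t_1-t_0}{2\sqrt2}\le\Big|\int_{t_0}^{t_1}\tilde g(z(t))\,dt\Big|=\Big|\big[P_t(z(t))\big]_{t_0}^{t_1}-\int_{t_0}^{t_1}dP_t(z'(t))\,dt\Big|\le C\theta. \]
Thus $I$ has length at most $Cd^C\theta$.
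\end{proof}

\begin{proposition}\label{prop:select}
Let $\cA$ be a finite set. For each $Q$ in another finite set, let $(f_{Q,a})_{a\in\cA}$ be smooth functions on $\Delta^+$, and let $\cA_Q\subset\cA$. The dimension $\nu$ is bounded but may depend on $Q$. Suppose that:
\begin{enumerate}
\item $\sum_a|f_{Q,a}|\le\Theta$, and $|\sum_aw_a\db f_{Q,a}|_{C^1}\le\theta$ whenever all $|w_a|\le1$;
\item $\sum_{a\notin\cA_Q}(|f_{Q,a}|+|df_{Q,a}|)\le\theta/2$ and $\max_a|f_{Q,a}|\ge1$ on $\Delta$;
\item $|\cA_Q|\le D$, and $\cA_Q$ meets $\cA_{Q'}$ for at most $D$ indices $Q'$.
\end{enumerate}
If $CD^2\theta\log^C(\Theta/\theta)\le1$, there are $|w_a|\le1$ such that every $f_Q=\sum w_af_{Q,a}$ satisfies $|f_Q|+|df_Q|\ge\theta/2$ on $\Delta$.
\end{proposition}

\begin{proof}
Choose the $w_a$ independently and uniformly in the unit disc. Call $Q$ bad if $f=\sum_{a\in\cA_Q}w_af_{Q,a}$ has $|f|+|df|\le\theta$ at some point of $\Delta$. By (2), some $a\in\cA_Q$ has $|f_{Q,a}|\ge1$ at that point. For each $a\in\cA_Q$, condition on the other coefficients and apply Lemma \ref{lem:sard}. We find that $Q$ is bad with probability at most $CD\theta\log^C(\Theta/\theta)$.

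The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} says that finitely many events can be avoided simultaneously if each has probability at most $1/eD$ and is mutually independent of all but $D-1$ of the others. By (3), there is therefore a choice with no bad $Q$. The omitted terms are controlled by (2).
\end{proof}

\section{Invariant sections in the flat model}\label{s:flat}

Let $H<\UU(n)$ be a finite group whose eigenvalues have order at most $m$. By Jordan's theorem, it has a normal abelian subgroup $H_0$ of index at most $q=q(n)$. Diagonalizing $H_0$ gives $|H|\le qm^n$. The isotypic decomposition $\C^n=\bigoplus V_\chi$ of $H_0$ is orthogonal, and $H$ permutes its summands. Let $\Gamma_\chi<\UU(V_\chi)$ be the image of the stabilizer of $V_\chi$. Its scalars form a subgroup of index at most $q$, so $|\Gamma_\chi|\le qm$. Put $m_\chi=q|\Gamma_\chi|$, and fix $R\ge2q^2m$.

\begin{lemma}\label{lem:hom}
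Write $V=V_\chi$ and $\Gamma=\Gamma_\chi$. For each unit vector $u\in V$ there is a divisor $m'\le m$ of $|\Gamma|$ with the following property. For every multiple $a$ of $m'$ with $q\le a\le2R^2$, some $\Gamma$-invariant homogeneous polynomial $P$ of degree $a$ satisfies $|P(z)|\le|z|^a$ and $|P(u)|\ge R^{-C}$.
\end{lemma}

\begin{proof}
The group generated by $\Gamma$ and the $|\Gamma|$-th roots of unity has order at most $R^2$. Apply Lemma \ref{lem:scale} to this group and to $u$, with $\delta_{n+1}=1$ and $\delta_j=(\delta_{j+1}/4)^q/8qR^4$. Normalize the resulting point to a unit vector $u'$, and put $\delta=\delta_{j+1}\ge R^{-C}$. Then
\[ |u'-u|\le\frac{(\delta/4)^q}{4qR^2}\le\frac\delta4. \]
Suppose that $\gamma\in\Gamma$ does not preserve the line $\C u'$. For each eigenvalue $\zeta$ of $\gamma$, the element $\zeta^{-1}\gamma$ does not fix $u'$, so $|\gamma u'-\zeta u'|\ge\delta/2$. Since $\gamma$ is unitary, every $\lambda\in\C$ lies within $|\gamma u'-\lambda u'|$ of an eigenvalue. Hence $\dist(\gamma u',\C u')\ge\delta/4$.

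The orbit of $\C u'$ contains $s\le q-1$ other lines. By the last inequality, there are unit linear forms $\lambda_1,\dots,\lambda_s$, one vanishing on each of them, with $|\lambda_i(u')|\ge\delta/4$. The stabilizer of $\C u'$ acts on this line through a cyclic group generated by an eigenvalue. Let $m'$ be its order, and let $P$ be the $\Gamma$-average of
\[ P_0(z)=\la z,u'\ra^{a-s}\lambda_1(z)\cdots\lambda_s(z). \]
Then $|P(u')|=|P_0(u')|/(s+1)\ge(\delta/4)^q/q$. As $P$ is $a$-Lipschitz on the unit ball, $|P(u)|\ge(\delta/4)^q/2q$.
\end{proof}

Let $\cP_1$ be the space of sections $fe^{-|z|^2/2}$, where $f$ is an $H$-invariant polynomial of degree at most $2R^2$ in each $z_\chi$. Let $\cP_2\subset\cP_1$ be the subspace in which every monomial has degree in $z_\chi$ divisible by $m_\chi$, for all $\chi$. Put
\[ B_i(z)=\sup\{|\tau(z)|:\tau\in\cP_i,\ \sup|\tau|\le1\},\qquad\beta_1=e^{-nm/2e},\quad\beta_2=e^{-nq^2m/2e}. \]
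The first space will give the optimal constant. The second satisfies a Harnack inequality, which will give the degree bound.

\begin{proposition}\label{prop:flat}
For $i=1,2$ and $|p|\le R$, we have $B_i(p)\ge R^{-C}\beta_i$. Moreover, $B_2(z')\le R^CB_2(z)$ whenever $|z|\le R^2$ and $|z'-z|\le R^{-2}$.
\end{proposition}

\begin{proof}
In each $H$-orbit of summands fix a representative $V$, with group $\Gamma$, and elements $h_\chi\in H$ taking the summands $V_\chi$ of this orbit to $V$. Given a $\Gamma$-invariant polynomial $\varphi$ on each representative, the product
\begin{equation}\label{eq:product}
f(z)=\prod_\chi\varphi(h_\chi z_\chi)
\end{equation}
is $H$-invariant, because $H$ permutes its factors.

Let $y\in V$. If $a=0$, or if $a$ is allowed by Lemma \ref{lem:hom} for the direction of $y$, we get an invariant homogeneous polynomial $\varphi_y$ of degree $a$ with
\[ |\varphi_y|\le e^{|z|^2/2},\qquad|\varphi_y(y)|e^{-|y|^2/2}\ge R^{-C}b_a(|y|). \]
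Do this for the points $y=h_\chi p_\chi$, with exponents $a_\chi$. On each representative, combine these at most $n$ polynomials by Lemma \ref{lem:comb}. Then \eqref{eq:product} defines a section bounded by $1$ whose norm at $p$ is at least $R^{-C}\prod b_{a_\chi}(|p_\chi|)$.

For $i=1$, choose $a_\chi$ by Lemma \ref{lem:b}(2), using the integer $m'\le m$ of Lemma \ref{lem:hom}. If $0<a_\chi<q$, then $|p_\chi|^2\le2q$, and we take $a_\chi=0$ instead, for which $b_0\ge e^{-q}$. This proves the bound on $B_1$.

For $i=2$, every $a\in m_\chi\N$ with $a\le2R^2$ is allowed. Let $b_\chi^*$ be the maximum of the corresponding functions $b_a$. The construction above and Lemma \ref{lem:b}(4) show that, for all $z$,
\[ R^{-C}\prod b^*_\chi(|z_\chi|)\le B_2(z)\le R^C\prod b^*_\chi(|z_\chi|). \]
The lower bound on $B_2$ follows from Lemma \ref{lem:b}(2). Finally, $e^{-2}\le b_\chi^*\le1$ on $[0,2]$, and $\log b^*_\chi$ is $4R^2$-Lipschitz on $[1,R^2+1]$. This gives the Harnack inequality.
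\end{proof}

\section{Asymptotically holomorphic sections}\label{s:ah}

Put $N=C_0m$, where $C_0$ is large and depends only on $n$. The constants $c,C$ below do not depend on $C_0$, which is chosen last. The chart groups have order at most $N^n$.

\begin{proposition}\label{prop:peak}
Let $i\in\{1,2\}$ and $\kappa\ge N^C$. There are finitely many sections $\tau_a$ of $L^{\otimes k}$, each attached to a point $x_a\in X$, with the following properties. Here $B=\max_a|\tau_a|$, and $B^+=1$ if $i=1$, while $B^+=B$ if $i=2$.
\begin{enumerate}
\item $B\ge N^{-C}\beta_i\ge e^{-N}$.
\item $\sum_a\sum_{j\le2}|\nabla^j\tau_a|\le N^CB^+$ and $\sum_a(|\db\tau_a|+|\nabla\db\tau_a|)\le N^C\kappa^{-1}B^+$.
\item A ball of radius $t\le\kappa/10$ contains $x_a$ for at most $N^C(1+t)^{2n}$ indices $a$.
\item At each $x$, the sum of $|\tau_a|+|\nabla\tau_a|$ over those $a$ with $d_k(x,x_a)\ge N^C$ is at most $e^{-N^2}$.
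\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal $1$-separated subset of $(X,d_k)$. For each of its points $x_0$, choose a lift $p$ in a dilated chart $U/H$ with $B(p,\kappa)\subset U$. Apply Lemma \ref{lem:scale} with $\delta_0=1$ and $\delta_{j+1}=(N^{n+1}\delta_j)^4$, and put $R=N^{n+1}\delta_j$. Then $N\le R\le N^C$ and $|y-p|\le R/N$, and distinct points of $Hy$ are at least $R^4/2$ apart.

In adapted coordinates at $y$, form the space $\cP_i$ for the group $H_y$ and the radius $R$. Its dimension is at most $N^C$. Choose an Auerbach basis for the supremum norm, that is, a basis of unit vectors in which every unit vector has coordinates of modulus at most $1$. At each $z$, some basis element then has norm at least $N^{-C}B_i(z)$. Multiply each basis element by a radial cut-off function, equal to $1$ for $|z|\le c\kappa$ and to $0$ for $|z|\ge2c\kappa$, with $c$ small. Sum its translates over $H/H_y$ and extend by zero. These are the sections $\tau_a$ with $x_a=x_0$. They are supported within $\kappa/10$ of $x_0$. Property (3) follows by lifting the ball to a chart and comparing volumes.

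At $x\in X$, the section $\tau_a$ is a sum of at most $N^n$ terms, each being the value of the cut-off section at a lift $z$ of $x$. Call a term \emph{principal} if $|z|\le R^2$. By the separation of $Hy$, each $\tau_a$ has at most one principal term at $x$. It has none unless $d_k(x,x_a)<N^C$, so there are at most $N^C$ principal terms at $x$ in all.

By Lemma \ref{lem:b}(1),(3) and \eqref{eq:cauchy}, a non-principal term and its first two derivatives are bounded by
\[ e^{-|z|^2/4}\le e^{-N^4/8}e^{-c\,d_k(x,x_a)^2}. \]
By (3), all these terms together contribute at most $e^{-N^2}$. By \eqref{eq:J}, and since the derivatives of the cut-off function are $O(\kappa^{-1})$, they contribute at most $\kappa^{-1}e^{-N^2}$ to the second sum in (2). This proves (4). Every point of $X$ has a lift with $|z|\le R$ for some $x_0$, so Proposition \ref{prop:flat} now gives (1).

It remains to bound the principal terms in (2). For $i=1$, use \eqref{eq:cauchy} and \eqref{eq:J}. For $i=2$, use \eqref{eq:cauchy} with $\rho=R^{-2}$ together with the Harnack inequality. A principal term and its first two derivatives are then at most
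\[ N^CB_2(z)\le N^C\big(B(x)+e^{-N^2}\big)\le N^CB(x), \]
and \eqref{eq:J} gives the estimate for $\db$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:degree}]
We use Proposition \ref{prop:peak} with $i=1$ and $i=2$ respectively. For $i=2$, its part (2) shows that $\log B$ is $N^C$-Lipschitz. So in both cases there is $\rho=N^{-C}$ such that $B^+$ varies by a factor at most $2$ on each polydisc $\rho\Delta^+$ in adapted coordinates.

Let $Q$ run over a maximal $c\rho$-separated subset of $X$, and take adapted coordinates at a lift of each $Q$. The images of the polydiscs $\rho\Delta$ cover $X$. Let $B_Q$ be the minimum of $B$ on $\rho\Delta$, and put
\[ f_{Q,a}(z)=B_Q^{-1}e^{|\rho z|^2/2}\tau_a(\rho z),\qquad\cA_Q=\{a:d_k(Q,x_a)\le N^C\}. \]
We apply Proposition \ref{prop:select} with $\Theta=e^{2N}$ and $D=N^C$. Its numerical condition holds for some $\theta=N^{-C}$. The terms outside $\cA_Q$ contribute at most $Ce^{N-N^2}\le\theta/2$, and $\max_a|f_{Q,a}|\ge1$ on $\Delta$ by the definition of $B_Q$. By Proposition \ref{prop:peak}(2) and \eqref{eq:J},
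\[ \Big|\sum w_a\db f_{Q,a}\Big|_{C^1}\le N^C\kappa^{-1}B^+(Q)/B_Q. \]
This is at most $\theta$ when $\kappa\ge N^Ce^N$ if $i=1$, and when $\kappa\ge N^C$ if $i=2$. We obtain a section $s=\sum w_a\tau_a$ with $|s|+|\nabla s|\ge N^{-C}B_Q$ on each $\rho\Delta$.

For $i=1$, divide $s$ by $N^C$. The resulting sections satisfy
\[ N^{-C}e^{-nm/2e}\le|s_k|+|\nabla s_k|\le1,\qquad|\db s_k|+|\nabla\db s_k|\le r^{-1}k^{-1/2}. \]
As $N$ is bounded by a power of $2m$ depending only on $n$, this proves Theorem \ref{thm:main}. For $i=2$, we have $|\db s|\le N^C\kappa^{-1}|\nabla s|$ at each zero of $s$, which proves Theorem \ref{thm:degree}.
\end{proof}

For the upper bounds we pass to a limit holomorphic section, as in \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take adapted coordinates at a point with isotropy $H$. By elliptic estimates, a subsequence of $s_k$ converges in $C^1_{\rm loc}$ to a section $s=fe^{-|z|^2/2}$ of the flat model. Here $f$ is entire and $H$-invariant, $|s|\le1$, and $|s|+|\nabla s|\ge\eta$ everywhere.

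Choose the point and the coordinates so that some $h\in H$ is diagonal, with first eigenvalue of order $m$. Restrict the $n$ functions $f,\partial_2f,\dots,\partial_nf$ to the $z_1$-axis. Each restriction is bounded by $Ce^{|z_1|^2/2}$, and its exponents lie in a single class modulo $m$, which is the zero class for $f$. Let $E\subset\N$ be the union of these classes. It has at most $n$ elements in $[0,m)$, so some $t_0\in[0,\sqrt m]$ satisfies $|t_0-\sqrt a|\ge\sqrt m/2n$ for all $a\in E$. By Lemma \ref{lem:b}(1),(4), on the disc $|z_1-t_0|\le1$ of the axis, $s$ and its derivatives in the directions $z_2,\dots,z_n$ are bounded by
\[ C\sum_{a\in E}e^{-(|z_1|-\sqrt a)^2/2}\le Ce^{-m/C}. \]
By \eqref{eq:cauchy} on the axis, the remaining derivative at $z_1=t_0$ obeys the same bound. Thus $\eta\le Ce^{-m/C}$.

Now let $H=\Z_m^n$, so that all exponents of $f$ are multiples of $m$. For $t_0=\sqrt{m/e}$ we have $b_{jm}(t_0)=e^{-m/2e}j^{-jm/2}$, with $0^0=1$. Hence, for $|t-t_0|\le t_0/m$,
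\[ \sum_{j\ge0}b_{jm}(t)\le Ce^{-m/2e}\sum_{j\ge0}e^jj^{-j/2}\le Ce^{-m/2e}. \]
By Lemma \ref{lem:b}(4), $|s|\le Ce^{-nm/2e}$ on the ball of radius $t_0/m$ about $(t_0,\dots,t_0)$. We conclude with \eqref{eq:cauchy}.
\end{proof}

\section{The quotient case}\label{s:quot}

We begin the proof of Theorem \ref{thm:quotient} with a reduction. By Jordan's theorem, a Hausdorff limit $S$ of finite subgroups of $K$ has an abelian subgroup of finite index, so its identity component is a torus. By \cite{MZ}, every closed subgroup contained in a small enough neighbourhood of $S$ is conjugate into $S$. The set of these limits is compact, so every finite subgroup of $K$ is conjugate into one of finitely many of them. Both assertions of the theorem persist when $\ell$ is replaced by a multiple.

We may therefore fix $S$, with identity component a torus $T$, and consider only $G<S$. As $\Phi=S/T$ has finitely many subgroups, we may also assume that $GT=S$. Fix an $S$-invariant $J$, and a $\Phi$-invariant inner product identifying $\ft$ with $\ft^*$. From now on, constants may depend on these data and on $(M,L)$, but not on $G$, $k$ or $\ell$.

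Let $\Lambda\subset\ft^*$ be the weight lattice. A section $s$ has \emph{weight} $v\in\Lambda$ if $t^*s=t^vs$ for all $t\in T$. The action on $L$ determines an $S$-equivariant moment map $\mu\colon M\to\ft^*$, with $\iota_{\xi_M}\omega=-d\la\mu,\xi\ra$, such that $\xi\in\ft$ acts on sections of $L^{\otimes k}$ by $\nabla_{\xi_M}+ik\la\mu,\xi\ra$. So a section of weight $v$ satisfies
\begin{equation}\label{eq:kostant}
\nabla_{\xi_M}s=i\la v-k\mu,\xi\ra s.
\end{equation}

\subsection*{Choice of weights}
Let $\ft_x$ be the Lie algebra of the stabilizer of $x$. Consider the affine spaces $W_x=\mu(x)+\ft_x^\perp$ for $x\in M$, and the fixed spaces in $\ft^*$ of the elements of $\Phi$. We call their non-empty intersections \emph{flats}. There are finitely many flats, and they are rational, because $\mu(x)|_{\ft_x}$ is the differential of a character.

Let $N_1$ be the integer defined before Lemma \ref{lem:eigen} below, which depends only on the action, and put $\Lambda_0=N_1|\Phi|\Lambda$. We take $\ell$ to be a large multiple of a fixed integer, so that $N_1|\Phi|$ divides $\ell$ and $\ell W$ meets $\Lambda_0$ for every flat $W$. Given heights $h_v\in\mathbb R$ for $v\in\Lambda_0$, put
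\[ \psi_v(\lambda)=h_v-|\lambda-v|^2,\qquad\sigma(\lambda)=\{v\in\Lambda_0:\psi_v(\lambda)\text{ is maximal}\}. \]
We give greater heights to points on smaller flats, in the manner of the protecting balls of \cite{CDR}.

\begin{lemma}\label{lem:weights}
For large $\ell$ there are bounded $\Phi$-invariant heights such that, for all $\lambda\in\ft^*$ and $v\in\sigma(\lambda)$:
\begin{enumerate}
\item $|\lambda-v|\le C$, and $\dist([\lambda,v],\ell W)\ge1$ for every flat $W$ with $v\notin\ell W$;
\item the elements of $\sigma(\lambda)$ lie in distinct $\Phi$-orbits and are affinely independent.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $C_1\ge1$, independent of $\ell$, such that any two intersecting flats satisfy
\[ \dist\big(\lambda,\Lambda_0\cap\ell(W\cap W')\big)\le C_1\big(1+\dist(\lambda,\ell W)+\dist(\lambda,\ell W')\big). \]
Let $R_j=C_1C_2^j$, with $C_2$ a large constant. Let $W(v)$ be the smallest flat containing $v/\ell$, and $j(v)$ its codimension. Choose invariant heights $h_v\in[R_{j(v)}^2,R_{j(v)}^2+1]$ so that the numbers $h_v-|v|^2$, one for each orbit, are linearly independent over $\mathbb Q$.

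Let $v\in\sigma(\lambda)$ and $j=j(v)$. Some point of $\Lambda_0$ lies within $C_1$ of $\lambda$, so $\psi_v(\lambda)\ge0$ and $|\lambda-v|\le2R_j$. We claim that
\begin{equation}\label{eq:far}
v\notin\ell W\ \Longrightarrow\ \dist(v,\ell W)>(4|\Phi|+3)R_j.
\end{equation}
Otherwise, as $\ell$ is large, $W$ meets $W(v)$. Then some $v'\in\Lambda_0\cap\ell(W\cap W(v))$ lies within $(C_1(4|\Phi|+4)+2)R_j$ of $\lambda$. Since $j(v')>j$, we get $\psi_{v'}(\lambda)>R_j^2+1\ge\psi_v(\lambda)$ for large $C_2$, a contradiction. This proves \eqref{eq:far}, and hence (1).

If $gv\in\sigma(\lambda)$ with $g\in\Phi$, then $|gv-v|\le4R_j$. So $v$ lies within $4|\Phi|R_j$ of the fixed space of $g$, and \eqref{eq:far} forces $gv=v$. Finally, an affine dependence in $\sigma(\lambda)$ can be taken with integer coefficients $n_v$. It gives $\sum n_v(h_v-|v|^2)=\sum n_v\psi_v(\lambda)=0$, which we have excluded.
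\end{proof}

\subsection*{Eigensections}
Let $H<T$ be the stabilizer of a point, and $\gamma_1,\dots,\gamma_n$ its characters on the tangent space. Suppose that the differential of a character $\gamma$ of $H$ lies in the convex cone spanned by the $d\gamma_i$ with $i$ in some set $I$. Then $\gamma^{N_1}=\prod_{i\in I}\gamma_i^{\alpha_i}$ with $\alpha_i\in\N$, for an integer $N_1\ge1$ independent of $\gamma$. Indeed, one passes to a simplicial subcone, clears denominators by Cramer's rule, and multiplies by $|\pi_0(H)|$. There are finitely many isotropy representations, so we fix one $N_1$ for all of them.

We say that a section $\tau$ of $L^{\otimes k}$ is \emph{concentrated on $Sx$} if
\begin{equation}\label{eq:conc}
\sum_{j\le2}|\nabla^j\tau|+\sqrt k\,\big(|\db\tau|+|\nabla\db\tau|\big)\le Ce^{-c\,d_k(\cdot,Sx)^2}.
\end{equation}

\begin{lemma}\label{lem:eigen}
Fix $C_3\ge1$. Let $k$ be a large multiple of $N_1$, $v\in N_1\Lambda$ and $x\in M$. Suppose that the segment $[k\mu(x),v]$ has length at most $C_3$, and has distance at least $1/C_3$ from $kW$ for every flat $W$ with $v\notin kW$. Then $L^{\otimes k}$ has a section $\tau$ of weight $v$, concentrated on $Sx$, with $|\tau(x)|\ge c$. The constants are independent of $k,v,x$.
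\end{lemma}

\begin{proof}
It suffices to show that every sequence of such triples $(k,v,x)$ with $k\to\infty$ has a subsequence along which the conclusion holds with some constants. We pass to subsequences freely.

\emph{Step 1: a centre.} Embed $M$ equivariantly in a diagonal unitary representation of $T$. We may assume that each coordinate of $\sqrt k\,x$ is bounded or tends to infinity. Let $H$ be the common kernel of the characters of the unbounded coordinates. Then the orbit $Hx$ has bounded $d_k$-diameter, and
\begin{equation}\label{eq:return}
d_k(tx,x)=O(1)\ \Longrightarrow\ \dist(t,H)\to0\qquad(t\in T).
\end{equation}
The centre of mass of $Hx$ is fixed by $H$. So the point $y\in M^H$ nearest to $x$ is at bounded $d_k$-distance. We may assume that its isotropy representation is constant, and \eqref{eq:return} shows that its stabilizer is exactly $H$.

The exponential map and Moser's argument give $H$-equivariant adapted coordinates at $y$, with uniform bounds. Let $H$ act on them by the characters $\gamma_i$. The coordinates of $x$ converge to a vector $z^0$ orthogonal to the $H$-fixed subspace. Put $I=\{i:z_i^0\ne0\}$.

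\emph{Step 2: a monomial.} Let $\gamma_0$ be the character of $H$ on the radial frame of $L$ at $y$, and put $\gamma(h)=h^v\gamma_0(h)^{-k}$. This is the $N_1$-th power of a character. On $\fh=\operatorname{Lie}H$ we have
\[ d\gamma=v-k\mu(y),\qquad k\mu(z)-k\mu(y)=\sum|z_i|^2d\gamma_i. \]
Hence $d\gamma$ is bounded, and we may assume that $\gamma$ is constant.

We claim that $d\gamma$ lies in the cone spanned by the $d\gamma_i$, $i\in I$. If not, consider the last point of this cone on the segment from $\sum|z_i^0|^2d\gamma_i$ to $d\gamma$. Write it as $\sum_{i\in I'}c_id\gamma_i$ with $I'\subset I$ and all $c_i>0$. As the segment leaves the cone there, $d\gamma$ is not in the linear span $E$ of the $d\gamma_i$, $i\in I'$. Take $x'$ close to $y$ whose non-zero coordinates are exactly those in $I'$. Then
\[ kW_{x'}=\{\lambda:(\lambda-k\mu(y))|_\fh\in E\}. \]
This space does not contain $v$, but its distance from $[k\mu(x),v]$ tends to zero. This contradicts the hypothesis and proves the claim.

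Thus $\gamma=\prod_{i\in I}\gamma_i^{\alpha_i}$ for a fixed $\alpha\in\N^I$. Let $u$ be the section $z^\alpha e^{-|z|^2/2}$, cut off at radius $c\sqrt k$. It satisfies $h^*u=h^vu$ for $h\in H$ and $|u(x)|\ge c$, as well as \eqref{eq:conc} with $x$ in place of $Sx$.

\emph{Step 3: averaging.} Let $\nu$ be the Haar measure of $\{t:d_k(tx,x)\le1\}$, and put
\[ \tau=\nu^{-1}\int_Tt^{-v}\,t^*u\,dt. \]
This section has weight $v$. The elements $t$ taking $x$ into a given ball of radius $1/2$ form a set of measure at most $\nu$. For a ball of radius $\rho$, the measure is therefore at most $C(1+\rho)^{2n}\nu$. This proves \eqref{eq:conc}. It also shows that the elements with $d_k(tx,x)>\rho$ contribute at most $Ce^{-c\rho^2}$ to $\tau(x)$.

Fix $\rho\ge1$ and let $d_k(tx,x)\le\rho$. By \eqref{eq:return}, $t=h\exp\xi$ with $h\in H$ and $\xi\to0$ uniformly. In our coordinates, $\xi_M$ has derivative $O(|\xi|)$, and its value $a$ at the origin is $H$-fixed. The trajectory of $x$ during unit time thus has velocity $a+o(1+|a|)$. It follows that $a$ is bounded, and that $|a|\le1+o(1)$ if $d_k(tx,x)\le1$.

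Along the segment from $z^0$ to $z^0+a$, the monomial $z^\alpha$ is constant. The connection form vanishes along it, because $a\perp z^0$. The operator $e^{-i\la v,\xi\ra}(\exp\xi)^*$ differs from parallel transport by the phase $e^{i\la k\mu(x)-v,\xi\ra}$, which tends to $1$. Therefore
\[ t^{-v}(t^*u)(x)=\big(e^{-|a|^2/2}+o(1)\big)u(x). \]
Hence $\operatorname{Re}(\tau(x)/u(x))\ge e^{-1}-Ce^{-c\rho^2}-o(1)$. Taking $\rho$ large finishes the proof.
\end{proof}

Write $\sigma_x=\sigma(\ell\mu(x))$ and $M_v=\{x:v\in\sigma_x\}$. The sets $M_v$ are closed, and we consider only the finitely many $v$ for which they are non-empty. Let $S_v<S$ be the stabilizer of $v$. It preserves $M_v$.

\begin{lemma}\label{lem:norm}
For large $\ell$, each $v$ extends to a character $\chi_v$ of $S_v$ with the following property. For every $x\in M_v$ there is a section $\tau_{v,x}$ of $L^{\otimes\ell}$, concentrated on $Sx$, with $|\tau_{v,x}(x)|\ge c$ and $g^*\tau_{v,x}=\chi_v(g)\tau_{v,x}$ for all $g\in S_v$.
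\end{lemma}

\begin{proof}
Let $g_1,\dots,g_j$ represent the cosets of $T$ in $S_v$. By Lemma \ref{lem:weights}(1), we can apply Lemma \ref{lem:eigen} to each triple $(\ell/j,v/j,g_ix)$. Lemma \ref{lem:comb} gives a combination $\tau$ of the resulting sections with $|\tau(g_ix)|\ge c$ for all $i$. Put $\tau_{v,x}=\prod g_i^*\tau$. For $g\in S_v$, write $g_ig=t_ig_{i'}$ with $t_i\in T$. Then $g^*$ multiplies this product by $\chi_v(g)=\prod t_i^{v/j}$, which does not depend on $x$.
\end{proof}

Let $\pi$ be the Poisson bivector, normalized so that $\pi(d\la\mu,\xi\ra,\alpha)=\alpha(\xi_M)$. For a complex covector $\alpha$, put
\[ \cH(\alpha)=i\pi(\alpha,\bar\alpha)=|\alpha^{1,0}|_{g_1}^2-|\alpha^{0,1}|_{g_1}^2. \]
A family of covectors is \emph{positive} if $\cH>0$ on every non-trivial complex linear combination of its members. Their $(1,0)$-parts are then independent, so the family has at most $n$ members.

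\begin{proposition}\label{prop:flags}
For large $\ell$ there are $\chi_v$-eigensections $f_{v,0},\dots,f_{v,n}$ of $L^{\otimes\ell}$ such that:
\begin{enumerate}
\item each $g\in S$ takes $f_{v,i}$ to a multiple of $f_{gv,i}$ by a constant of modulus $1$;
\item at each $x$, the family of the $\nabla f_{v,i}(x)$ with $v\in\sigma_x$ and $f_{v,i}(x)=0$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small constant $\rho$. A \emph{net} in a $T$-invariant set is a maximal subset whose $T$-orbits are at mutual $d_\ell$-distance at least $\rho$. At most $C(1+t)^{2n}$ points of a net lie within $t$ of a given $S$-orbit.

For one weight $v$ in each $\Phi$-orbit, choose a net in $M_v$ and put $f_{v,i}=\sum_xw_{v,i,x}\tau_{v,x}$, where $x$ runs over the net. Transport these sections, and $\chi_v$, to the other weights of the orbit by elements of $S$. Then (1) holds for all values of the coefficients $w$.

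We choose the coefficients by Proposition \ref{prop:select}, using the Cayley trick to reduce to scalar functions. An index $Q$ consists of a set $E$ of pairs $(v,i)$, an element $e_0\in E$, and a point $x$ of a chosen net in $M_E=\bigcap_{(v,i)\in E}M_v$. In adapted coordinates at $x$, write $f_e=\hat f_e\,e^{-|z|^2/2}$, and put
\[ f_Q(z,b)=\hat f_{e_0}(C\rho z)+\sum_{e\in E\setminus\{e_0\}}b_e\hat f_e(C\rho z),\qquad(z,b)\in\Delta^+\subset\C^{n+|E|-1}. \]
The constant is chosen so that the unit polydisc in $z$ covers the ball of radius $\rho$ about $x$. The function $f_Q$ is linear in the coefficients $w$.

By Lemma \ref{lem:weights}(2), $|E|$ is bounded and distinct elements of $E$ involve disjoint sets of coefficients. Consider a coefficient of $f_{e_0}$ whose net point has its $T$-orbit within $\rho$ of $x$. For small $\rho$, it multiplies a function of modulus at least $c/2$ on $\Delta$. We rescale $f_Q$ by $2/c$.

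Let $\cA_Q$ consist of the coefficients occurring in $f_Q$ whose net points lie within $t$ of $Sx$, where $t$ is large. By Lemma \ref{lem:weights}(1), each weight occurs in boundedly many sets $E$ with $M_E\neq\emptyset$. So we can take $D=Ct^{2n}$. By \eqref{eq:conc}, we can take $\Theta=C$, the terms outside $\cA_Q$ sum to at most $Ce^{-ct^2}$, and the $\db$-terms sum to at most $C\ell^{-1/2}$. All the hypotheses thus hold with $\theta=t^{-5n}$, if we first fix $t$ large and then take $\ell$ large.

Suppose that all $f_e$, $e\in E$, vanish at a point of $M_E$. Move it by $T$ to within $\rho$ of a net point. There $f_Q$ and its $b$-derivatives vanish, so its $z$-derivative has norm at least $\theta/2$. As $e_0$ is arbitrary, $|\sum b_e\nabla f_e|\ge c\theta$ whenever $\max|b_e|=1$. The $(0,1)$-part of this sum is $O(\ell^{-1/2})$, which proves (2) for large $\ell$.
\end{proof}

\subsection*{Patchworking}
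We now fix $\ell$. Nothing so far has depended on $G$. Let $G<S$ be finite with $GT=S$, and let $p$ be a positive multiple of $\exp(G)$. After multiplying the $f_{v,i}$ by constants of modulus $1$, we may assume that they were transported along the $\Phi$-orbits by elements of $G$. For $\varepsilon>0$ put
\[ F_v=\sum_{i=0}^n\varepsilon^if_{v,i}^{\,p}. \]
This is a section of $L^{\otimes\ell p}$ of weight $pv$. Since $\chi_v^p$ is trivial on $G\cap S_v$, each $g\in G$ takes $F_v$ to $F_{gv}$.

\begin{lemma}\label{lem:fermat}
For small $\varepsilon$ and every $x$, the family of the $\nabla F_v(x)$ with $v\in\sigma_x$ and $F_v(x)=0$ is positive.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon\to0$, points $x_\varepsilon\to x$, and a fixed set $\sigma\subset\sigma_{x_\varepsilon}$ such that the $F_v$, $v\in\sigma$, vanish at $x_\varepsilon$ and their derivatives do not form a positive family. Then $\sigma\subset\sigma_x$.

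Let $v\in\sigma$. By Proposition \ref{prop:flags}, the $n+1$ sections $f_{v,i}$ do not all vanish at $x$. Let $j$ be the first index with $f_{v,j}(x)\ne0$, and put $u_i=f_{v,i}/f_{v,j}$. Near $x$ we have, in $C^1$,
\[ F_v/f_{v,j}^{\,p}=\sum_{i<j}\varepsilon^iu_i^p+\varepsilon^j+O(\varepsilon^{j+1}). \]
So at $x_\varepsilon$ some $i<j$ satisfies $\varepsilon^i|u_i|^p\ge\varepsilon^j/2n$. As $u_i(x_\varepsilon)\to0$, the coefficient $p\varepsilon^iu_i^{p-1}$ of $du_i$ in the differential also has modulus at least $\varepsilon^j/2n$, and it dominates the error term.

Thus, along a subsequence, a non-zero multiple of $\nabla F_v(x_\varepsilon)$ converges to a non-trivial combination of the $\nabla f_{v,i}(x)$ with $i<j$. By Proposition \ref{prop:flags}, these limits form a positive family as $v$ runs over $\sigma$. Positivity is an open condition, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
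(1) Fix $\varepsilon$ as in Lemma \ref{lem:fermat}, and consider the $G$-invariant section
\[ s_A=\sum_ve^{A\psi_v(\ell\mu)}F_v. \]
We show that $\cH(\nabla s_A)>0$ at all zeros of $s_A$ when $A$ is large. Suppose not, and take $A\to\infty$ and zeros $x_A\to x$ with $\cH(\nabla s_A(x_A))\le0$.

Work at $x_A$, in a unitary frame near $x$. Divide the numbers $e^{A\psi_v(\ell\mu(x_A))}$ by the largest of them, and call the results $c_v$. Put $a_v=c_vF_v(x_A)$, so that $\sum a_v=0$. Then $\nabla s_A(x_A)$ is a positive multiple of $\alpha+\alpha'$, where
\[ \alpha=\sum c_v\nabla F_v,\qquad\alpha'=2A\ell\,d\la\mu,\xi\ra,\qquad\xi=\sum a_vv\in\ft\otimes\C. \]
The components of $\mu$ Poisson commute, so $\cH(\alpha')=0$. By \eqref{eq:kostant},
\[ \alpha(\bar\xi_M)=ip\sum a_v\la v-\ell\mu,\bar\xi\ra=ip|\xi|^2. \]
Since $\pi(\alpha,\overline{\alpha'})=-2A\ell\,\alpha(\bar\xi_M)$, we obtain
\begin{equation}\label{eq:patch}
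0\ge\cH(\alpha+\alpha')=\cH(\alpha)+4A\ell p|\xi|^2.
\end{equation}
As $\alpha$ is bounded, $\xi\to0$.

Along a subsequence, $c_v\to c_v^\infty$, where $\max c_v^\infty=1$ and $c_v^\infty=0$ for $v\notin\sigma_x$. Hence the sums of $a_v$ and of $a_vv$ over $\sigma_x$ both tend to zero. The set $\sigma_x$ is affinely independent, so every $a_v$ tends to zero. This means that $F_v(x)=0$ whenever $c_v^\infty\neq0$. By Lemma \ref{lem:fermat}, the limit $\sum c_v^\infty\nabla F_v(x)$ of $\alpha$ has $\cH>0$. This contradicts \eqref{eq:patch}.

(2) For each $\xi\in\ft$, the function $\la\mu,\xi\ra$ attains its extrema at $T$-fixed points. As the action is effective, the weights $\mu(x)$ with $x\in M^T$ therefore generate a subgroup of finite index $\iota$ in $\Lambda$. Suppose that $L^{\otimes k}$ descends to $M/G$. Then each $t\in G\cap T$ acts trivially on the fibres over $M^T$, that is, $t^{k\mu(x)}=1$ for all $x\in M^T$. Hence $t^{k\iota}=1$, and $\exp(G)$ divides $k\iota|\Phi|$. It remains to replace $\ell$ by $\ell\iota|\Phi|$.
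\end{proof}

\begin{thebibliography}{GMZ}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Homogeneous coordinate rings and mirror symmetry for toric varieties}, Geom. Topol. 10 (2006).

\bibitem[AS]{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem[Au97]{Au97} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. 7 (1997), 971--995.

\bibitem[Au02]{Au02} D. Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, arXiv:math/0204286.

\bibitem[BPR]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem[CDR]{CDR} S.-W. Cheng, T. Dey and E. Ramos, \emph{Delaunay refinement for piecewise smooth complexes}, Discrete Comput. Geom. 43 (2010).

\bibitem[Do96]{Do96} S. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

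\bibitem[Do99]{Do99} S. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999), 205--236.

\bibitem[GMZ]{GMZ} F. Gironella, V. Mu\~noz and Z. Zhou, \emph{Asymptotically holomorphic theory for symplectic orbifolds}, arXiv:2201.09362.

\bibitem[Mo]{Mo} J.-P. Mohsen, \emph{Limit holomorphic sections and Donaldson's construction of symplectic submanifolds}, arXiv:1610.06111.

\bibitem[MZ]{MZ} D. Montgomery and L. Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942), 448--452.

\bibitem[RT]{RT} J. Ross and R. Thomas, \emph{Weighted Bergman kernels on orbifolds}, arXiv:0907.5215.

\bibitem[VW]{VW} S. Venugopalan and C. Woodward, \emph{Tropical Fukaya algebras}, arXiv:2004.14314.

\bibitem[Vi]{Vi} O. Viro, \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.

\bibitem[Yo]{Yo} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

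\bibitem[Zh]{Zh} S. Zhou, \emph{The asymptotic behaviour of Bergman kernels}, arXiv:2112.08893.

\end{thebibliography}

\end{document}
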